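\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\SharpP}{\cc{\#P}}
\newcommand{\SpanP}{\cc{SpanP}}
\newcommand{\GapP}{\cc{GapP}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\E}{\cc{E}}
\newcommand{\SIZE}{\cc{SIZE}}
\newcommand{\SIZEio}{\cc{SIZE}^{\cc{i.o.}}}
\newcommand{\DEthree}{\Delta^{\E}_3}
\newcommand{\SEtwo}{\cc{S}^{\E}_2}
\newcommand{\SPtwo}{\cc{S}^{\cc{P}}_2}
\newcommand{\bits}{\{0,1\}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sharpbound}{\frac{2^n}{n}\left(1+\frac{\log n+\beta^*+o(1)}{n}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
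\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{\bf The Sharp Circuit-Size Threshold\\ for Counting Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitchcock, Sekoni, and Shafei (2025) proved that the languages with circuits of size $\frac{2^n}{n}(1+\frac{\alpha\log n}{n})$ at infinitely many lengths have $\SpanP$-measure 0, for every $\alpha<1$. We strengthen this theorem in two ways. First, we replace $\SpanP$ by $\SharpP$, the most restrictive of their three counting resources. Second, we raise the size bound until it meets the maximum circuit size. For each of the three standard binary bases we find a constant $\beta^*$ such that size
\[ \frac{2^n}{n}\left(1+\frac{\log n+\beta}{n}\right) \]
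defines a class of $\SharpP$-measure 0 when $\beta<\beta^*$, and suffices for every language when $\beta>\beta^*$. For circuits of AND, OR, and NOT gates, $\beta^*=\log_2(e(1-\ln 2))\approx-0.262$.

The case $\beta>\beta^*$ is a new upper bound on the complexity of the hardest Boolean function. It removes the $\log\log n$ term from Lozhkin's bound and determines the constant term that remains. As applications, almost every language in $\DEthree$, and at least one language in $\SEtwo$, has circuit complexity within $o(2^n/n^2)$ of the maximum.
\end{abstract}

\tableofcontents

\section{Introduction}

Resource-bounded measure turns counting arguments into statements about the typical language in a complexity class. Shannon \cite{Shannon49} showed that most Boolean functions need about $2^n/n$ gates, and Lutz \cite{Lutz92} showed that
\[ X_\alpha=\SIZEio\left(\frac{2^n}{n}\left(1+\frac{\alpha\log n}{n}\right)\right) \]
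has $\cc{PSPACE}$-measure 0 for every $\alpha<1$. Hitchcock, Sekoni, and Shafei \cite{HSS25} introduced martingales computed by $\SharpP$, $\SpanP$, and $\GapP$ functions. Their main application is that $X_\alpha$ has $\SpanP$-measure 0, and therefore measure 0 in $\DEthree=\E^{\Sigma^{\cc{P}}_2}$.

We improve both the martingale and the size bound.
\begin{enumerate}
\item A $\SharpP$-Martingale: We bet with an exact $\SharpP$-martingale. This gives measure 0 for all three counting measures at once.
\item The Sharp Threshold: The martingale succeeds against a size bound that is within $o(2^n/n^2)$ of the largest possible circuit complexity. To prove this we determine that complexity to the same precision.
\end{enumerate}
The second contribution is the main one. For the smaller classes $X_\alpha$, the first could also be obtained by combining the circuit encoding of \cite{FM05} with the Kolmogorov complexity results of \cite{HSS25}.

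\subsection{Maximum Circuit Size}

Let $C(n)$ be the largest circuit complexity of a function on $n$ bits, and write
\[ C(n)=\frac{2^n}{n}\left(1+\frac{\delta(n)}{n}\right). \]
Lupanov \cite{Lupanov58} proved that $C(n)\sim 2^n/n$. Frandsen and Miltersen \cite{FM05} gave explicit proofs that $\log n-O(1)\le\delta(n)\le3\log n+O(1)$, and this is the upper bound with which \cite{HSS25} compares $X_\alpha$. The best earlier upper bound that we know of is Lozhkin's \cite{Lozhkin96,Lozhkin22},
\[ \delta(n)\le\log n+\log\log n+O(1). \]
(A lower bound of $2\log n-O(1)$ was announced in \cite{Yamamoto11}. It is incompatible with Lozhkin's bound and with ours; see also \cite{LS11}.) We show that $\delta(n)-\log n$ converges, and we compute the limit.

\subsection{Our Techniques}

Each gate of a circuit of size $s$ carries $\log s+O(1)$ bits of information. We have to find the $O(1)$ exactly, and then build circuits that use all of it to store a given truth table.

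\begin{enumerate}
\item \textbf{Weighted Scripts.} We describe a circuit by a spanning tree together with pointers, as in the stack programs of \cite{FM05} and the relaxed trees of \cite{EFW21}. We remove the redundancy due to commutativity by weighting the descriptions, and the redundancy due to associativity by merging gates. Whether a gate can be merged depends on whether a pointer leads to it, and this is more likely for gates near the inputs. The constant $\beta^*$ therefore comes from an integral over the depth of the circuit.

\item \textbf{A Growing Library.} As in Lupanov's method, gates store information by selecting functions from a library. To lose only $o(1)$ bits per gate, the library has to consist of the information-carrying gates themselves. We build it in rounds from small read-once formulas.

\item \textbf{Deferred Bracketing.} The formulas $(a\wedge b)\wedge c$ and $a\wedge(b\wedge c)$ compute the same function but offer different gates to the library. We leave the bracketing open until later gates ask for a subformula. This recovers exactly the information allowed by the counting bound.

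\item \textbf{Hashing.} The steps above give many circuits with different behavior. We turn this into a circuit for \emph{every} function by hashing with pairwise independent functions \cite{CW79}, one block at a time, as is done for block sources \cite{CG88}. Many independent parts of the circuit share each hash function, so its description costs almost nothing.
\end{enumerate}

\subsection{Our Results}

We treat the De Morgan basis $D_2=\{\wedge,\vee,\neg\}$, with NOT gates counted, the full binary basis $B_2$, and the basis $U_2$ obtained from $B_2$ by deleting parity and its complement. Figure \ref{fig:constants} gives the constant $\beta^*$ for each. Let
\[ s_\beta(n)=\frac{2^n}{n}\left(1+\frac{\log n+\beta}{n}\right). \]

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
Basis & $I$ & $\beta^*=\log(eI)$\\ \hline
$D_2$ & $1-\ln2$ & $\approx-0.262$\\ \hline
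$U_2$ & $\frac12(1-\ln2)$ & $\approx-1.262$\\ \hline
$B_2$ & $\frac{\sqrt5-1}{2}-\frac12\ln\frac{1+\sqrt5}{2}-\frac56\ln\frac{7+3\sqrt5}{10}$ & $\approx-1.683$\\ \hline
\end{tabular}
\end{center}
\caption{Threshold Constants}\label{fig:constants}
\end{figure}

\begin{theorem}\label{th:main}
Over each of the bases $D_2$, $U_2$, and $B_2$, there is a function $s^*(n)$, computable in time $2^{O(n)}$, with the following properties.
\begin{enumerate}
\item Both $s^*(n)$ and $C(n)$ are equal to $\sharpbound$.
\item $\SIZEio(s^*)$ has $\SharpP$-measure 0.
\item $\SEtwo\not\subseteq\SIZEio(s^*)$.
\end{enumerate}
In particular, $\SIZEio(s_\beta)$ has $\SharpP$-measure 0 for every $\beta<\beta^*$, and $\SIZE(s_\beta)$ contains all languages for every $\beta>\beta^*$.
\end{theorem}

Every $X_\alpha$ with $\alpha<1$ is contained in $\SIZEio(s^*)$. Since $\beta^*<0$, the class $X_1$ already contains all languages. Part 3 sharpens the lower bound of Li \cite{Li24}, which builds on \cite{Korten21,CHR24} and was extended to $X_\alpha$ in \cite{HSS25}. Recent work has obtained near-maximum lower bounds for other classes \cite{RW26} and a Baire category version of Li's theorem \cite{Hitchcock26}, without raising the size bound further.

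We do not remove the derandomization hypothesis that \cite{HSS25} uses to reach measure 0 in $\E^{\NP}$. Doing so would prove an exponential circuit lower bound for $\E^{\NP}$.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and defines $\beta^*$. Section \ref{sec:counting} counts circuits, and Section \ref{sec:construction} gives the matching construction. These two sections are independent apart from the definition of a net. Section \ref{sec:applications} builds the martingale and completes the proof of Theorem \ref{th:main}. Section \ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms written $\log$ have base 2. Entropy $H$ is measured with natural logarithms. Unless we say otherwise, asymptotic notation refers to $n\to\infty$ with all constants fixed, and $n$ is sufficiently large.

\subsection{Circuit Complexity}

Fix one of the three bases. We write $C(f)$ for the least number of gates in a circuit for $f$, and $A_{=n}$ for the characteristic function of a language $A$ on $\bits^n$. Then $A\in\SIZE(s)$ if $C(A_{=n})\le s(n)$ for all large $n$, and $A\in\SIZEio(s)$ if this holds for infinitely many $n$.

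For $\circ\in\{\wedge,\vee,\oplus\}$, a \emph{$\circ$-decomposition} of $F$ is an identity $F=F_1\circ\dots\circ F_m$ in which the $F_i$ are nonconstant functions of disjoint sets of variables. It is \emph{proper} if $m\ge2$. We use the classical uniqueness theorem for such decompositions.

\begin{theorem}[Kuznetsov \cite{Kuznetsov58}, Ashenhurst \cite{Ashenhurst59}]\label{th:decomposition}
A Boolean function that depends on all its variables has a proper $\circ$-decomposition for at most one $\circ\in\{\wedge,\vee,\oplus\}$. Its $\circ$-decomposition into functions that have no proper $\circ$-decomposition is unique up to order and, for $\oplus$, up to complementing terms.
\end{theorem}

The class $\SEtwo$ is the $2^{O(n)}$-time version of the symmetric alternation class $\SPtwo$. The class $\SPtwo$ contains $\NP$ and is closed under polynomial-time Turing reductions \cite{RS98}.

\begin{theorem}[Li \cite{Li24}]\label{th:Li}
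There is a single-valued $\cc{FS}^{\cc{P}}_2$ algorithm that, given a circuit computing a map from $\bits^m$ to $\bits^{m+1}$, outputs a string outside its range. In particular, each bit of this string is computable in $\SPtwo$.
\end{theorem}

\subsection{Counting Measure}

We identify a language with its characteristic sequence, listing strings by length and then lexicographically. A \emph{martingale} is a function $d:\bits^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$. It \emph{succeeds} on a language if it is unbounded on the prefixes of that language. Following \cite{HSS25}, $d$ is an \emph{exact $\SharpP$-martingale} if it is a $\SharpP$ function divided by a polynomial-time computable power of 2. If such a martingale succeeds on every member of $X$, then $X$ has \emph{$\SharpP$-measure 0}. A language is \emph{$\SharpP$-random} if it lies in no class of $\SharpP$-measure 0.

\begin{theorem}[Hitchcock, Sekoni, and Shafei \cite{HSS25}]\label{th:transfer}
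A class of $\SharpP$-measure 0 has $\SpanP$-measure 0, $\GapP$-measure 0, and measure 0 in $\DEthree$. If $\E^{\NP}_{\parallel}$ requires exponential-size SV-nondeterministic circuits, then it also has measure 0 in $\E^{\NP}$.
\end{theorem}

\subsection{The Threshold Constant}

Each basis has one or two \emph{kinds} of gate, and each kind $\kappa$ has a number $c_\kappa$ of \emph{signs}. Over $D_2$ the kinds are AND and OR, with one sign each. Over $U_2$ the only kind is AND, with two signs, since an argument may be negated. Over $B_2$ the kinds are AND with two signs and XOR with one. Define
\[ \Psi(x)=\sum_\kappa\bigl(c_\kappa x-\ln(1+c_\kappa x)\bigr),\qquad
\rho(u)=\max_{x\ge0}\bigl(x-u\Psi(x)\bigr),\qquad
I=\int_0^\infty\rho(e^t)\,dt, \]
and $\beta^*=\log(eI)$. The derivative $\Psi'$ increases from 0 to a limit greater than 1. So for $u\ge1$ the maximum is attained where $\Psi'(x)=1/u$. Both this point and $\rho(u)$ are positive and decreasing in $u$.

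To evaluate $I$, write $\rho(u)=\int_0^\infty\max\{0,1-u\Psi'(x)\}\,dx$ and exchange the integrals. This gives
\[ I=\int_0^{x^*}\bigl(\Psi'(x)-1-\ln\Psi'(x)\bigr)\,dx,\qquad\text{where }\Psi'(x^*)=1. \]
For $D_2$, $U_2$, and $B_2$, the function $\Psi'(x)$ is $\frac{2x}{1+x}$, $\frac{4x}{1+2x}$, and $\frac{x(5+6x)}{(1+x)(1+2x)}$, and $x^*$ is $1$, $\frac12$, and $\frac{\sqrt5-1}{4}$. Elementary integration yields Figure \ref{fig:constants}.

If $\beta$ is fixed and $s=s_\beta(n)+O(1)$, then $\log s=n-\log n+o(1)$, so
\begin{equation}\label{eq:arithmetic}
s\log\frac{s}{eI}=2^n+(\beta-\beta^*+o(1))\frac{2^n}{n}.
\end{equation}

\section{Counting Circuits}\label{sec:counting}

In this section we put circuits in a normal form, give weights to their descriptions, and bound the total weight.

\subsection{Nets and Scripts}

\begin{definition}[Net]
A \emph{net} is an acyclic multigraph with $n$ inputs, some gates, and one output edge, in which every gate has a path to the output edge. Edges lead from children to parents. A gate of kind $\kappa$ has some fan-in $d\ge2$ and costs $d-1$. If $c_\kappa=2$, each of its incoming edges is positive or negative, and a negative edge complements the value it carries. If $c_\kappa=1$, its incoming edges are positive. The output edge may have either sign. Over $D_2$ there may also be NOT gates, which have one positive incoming edge, cost 1, and have no kind.

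An edge is \emph{mergeable} if it is positive and joins two gates of the same kind. A net is \emph{reduced} if no gate has a mergeable edge as its only outgoing edge.
\end{definition}

\begin{construction}[Scripts]\label{con:script}
The following process builds a reduced net, starting from the output. It chooses the sign of the output edge and puts that edge on a stack. It also keeps a list of \emph{dangling} edges, initially empty. In each step it pops an edge, chooses the sign if the edge's parent has two signs, and does one of three things.
\begin{enumerate}
\item It attaches the edge to one of the $n$ inputs.
\item It adds the edge to the dangling list.
\item It creates a gate, choosing its kind (or NOT) and its fan-in $d$. It removes a subset of the edges from the dangling list. These and the popped edge become the outgoing edges of the gate. The subset must be nonempty if the popped edge is mergeable. The $d$ incoming edges of the gate are pushed on the stack.
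\end{enumerate}
A \emph{script} is a run that ends with the stack and the list both empty. Edges handled in the first two ways are \emph{pointers}. The cost and function of a script are those of its net. Its \emph{weight} is the product of $1/d!$ over its gates. Let $\calN(n,s)$ be the total weight of the scripts of cost at most $s$.
\end{construction}

A script of cost at most $s$ has at most $2s+1$ edges, and its weight is an integer multiple of $1/(2s)!$.

\begin{lemma}\label{le:cover}
Suppose $C(f)\le s$ and $s\ge2$. Then $f$ is computed by a reduced net of cost at most $s$ in which distinct nodes compute distinct functions and no two edges have the same ends and sign. The $\prod d!$ ways to order the incoming edges of its gates give distinct scripts. Hence the scripts of cost at most $s$ that compute $f$ have total weight at least 1.
\end{lemma}
\begin{proof}
For constant $f$, use $x_1\wedge\neg x_1$ with the appropriate output sign. Otherwise, a minimum circuit for $f$ gives a net of no greater cost. Over $U_2$ and $B_2$ this is because each gate is, up to complementation, a parity or a conjunction of literals, and complements can be pushed toward the output until a sign absorbs them.

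Take a net for $f$ of least cost, and among these one with the fewest gates. It is reduced, because contracting a gate's only outgoing edge, when it is mergeable, preserves the cost and removes a gate. If two nodes computed the same function, we could delete the later one and lower the cost. If an edge were repeated, we could delete one copy (both, for XOR) and then eliminate any resulting constant or trivial gates, again lowering the cost.

Order the incoming edges of each gate. Run Construction \ref{con:script}, creating each gate when the last of its outgoing edges is popped. By induction from the output, every gate is created. The script determines the ordered net up to isomorphism. An automorphism of our net fixes every node and every edge, so different orderings give different scripts.
\end{proof}

We write a script as a bit string, using fixed-length fields for the choices in a step, followed by a bit vector for the subset.

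\begin{lemma}\label{le:compute}
The total weight of the scripts of cost at most $s$ that begin with a given bit string is computable in time polynomial in $n$ and $s$. In particular, so is $\calN(n,s)$.
\end{lemma}
\begin{proof}
For each possible type $\kappa$ of parent, let $T_\kappa(m,m',t)$ be the total weight of the ways to process one edge and all the edges it gives rise to, at cost $t$, while the length of the dangling list goes from $m$ to $m'$. Processing several edges in turn composes these tables, by matrix multiplication in $(m,m')$ and convolution in $t$. Condition on the first step. A gate of fan-in $d$ that takes $j$ dangling edges contributes $\binom mj/d!$ times a $d$-fold composition of entries with smaller $t$. So the tables can be filled in order of increasing $t$.

Given a prefix, sum over the ways to finish its last step, grouping the subsets by size. Then compose the tables for the edges on the stack, ending with $m'=0$. All the numbers involved have polynomially many bits.
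\end{proof}

\subsection{The Total Weight}

\begin{theorem}\label{th:count}
For $2^{n/2}\le s\le2^n$, we have $\ln\calN(n,s)\le s\ln\frac{s}{eI}+o(s)$.
\end{theorem}
\begin{proof}
Fix $\epsilon>0$ and an integer $K$. For $1\le j\le K$, put $u_j=e^{j\epsilon}$ and $\rho_j=\rho(u_j)$, and let $x_j$ attain the maximum that defines $\rho_j$. Then
\[ x_j=\rho_j+u_j\Psi(x_j)\qquad\text{and}\qquad x_1>x_2>\dots>x_K>0. \]
The sum $J=\epsilon\sum_j\rho_j$ can be made arbitrarily close to $I$, so it suffices to prove the bound with $J$ in place of $I$.

Consider the scripts with $\ell$ pointers and $t$ NOT gates. Every edge is either a pointer or creates a gate, so the cost is $\ell-1+t\le s$. Divide the pointers, in order, into $K$ blocks of sizes $\ell_j=\ell\epsilon\rho_j/J+O(1)$. A step is in \emph{phase} $j$ if the first pointer at or after that step is in block $j$. Call a gate \emph{shared} if it takes at least one dangling edge. The \emph{skeleton} of a script records, for each step, the sign and either the word ``pointer'' or the new gate's type, its fan-in, and whether it is shared.

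\emph{Scripts with a given skeleton.} A script is determined by its skeleton and the nodes to which its pointers are attached. A shared gate $v$ created in phase $j(v)$ receives at least one pointer, and only from blocks $1,\dots,j(v)$. The other gates receive none. So the number of scripts is at most $\prod_j\ell_j!$ times the coefficient of $\prod_j\xi_j^{\ell_j}$ in
\[ e^{n(\xi_1+\dots+\xi_K)}\prod_{v\text{ shared}}\left(e^{\xi_1+\dots+\xi_{j(v)}}-1\right). \]
All coefficients are nonnegative. Setting every $\xi_j=\epsilon$ bounds the number of scripts by
\begin{equation}\label{eq:pointers}
u_K^n\prod_j\frac{\ell_j!}{\epsilon^{\ell_j}}\prod_{v\text{ shared}}(u_{j(v)}-1).
\end{equation}

\emph{A random skeleton.} Let $y_{\kappa,j}=\ln(1+c_\kappa x_j)$ for each kind $\kappa$. Use the type $*$ for the output edge and for edges entering NOT gates, and let $y_{*,j}=x_j$. In phase $j$, give each allowed record of a step the following score, whatever its sign:
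\[ \text{pointer: }\rho_j,\qquad\text{gate of kind $\kappa'$ and fan-in $d$: }\frac{y_{\kappa',j}^d}{d!},\qquad\text{NOT gate: }\frac{y_{*,j}}{n}. \]
Multiply the score by $u_j-1$ if the gate is shared. Note that $\sum_{d\ge2}y_{\kappa',j}^d/d!=c_{\kappa'}x_j-y_{\kappa',j}$, and that these quantities sum to $\Psi(x_j)$ over $\kappa'$.

Suppose the popped edge has a parent of kind $\kappa$. The only forbidden records are those with a positive sign and an unshared gate of kind $\kappa$. Apart from NOT gates, the scores therefore sum to
\[ c_\kappa\bigl(\rho_j+u_j\Psi(x_j)\bigr)-(c_\kappa x_j-y_{\kappa,j})=y_{\kappa,j}. \]
For type $*$ they sum to $\rho_j+u_j\Psi(x_j)=y_{*,j}$. Including NOT gates, the sum is at most $(1+a/n)y_{\kappa,j}$ for a constant $a$. Dividing the scores by this bound defines a random process, which may abort, for generating a skeleton.

In the probability of a skeleton, each edge other than the output edge puts a factor $y_{\kappa,j}$ in the numerator when it is pushed. It puts a factor $y_{\kappa,j'}$ in the denominator when it is popped. Since $j'\ge j$, the ratio is at least 1. The output edge and its sign contribute a constant. The probability is thus at least
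\[ e^{-O(s/n)}\,n^{-t}\prod_j\rho_j^{\ell_j}\prod_{\text{gates}}\frac1{d!}\prod_{v\text{ shared}}(u_{j(v)}-1). \]

These probabilities sum to at most 1. By \eqref{eq:pointers} and Stirling's formula, the scripts with parameters $\ell$ and $t$ have total weight at most
\[ e^{O(s/n)}\,n^t\prod_j\frac{\ell_j!}{(\epsilon\rho_j)^{\ell_j}}
\le e^{O(s/n)}\,n^t\left(\frac{\ell}{eJ}\right)^{\ell}
\le e^{O(s/n)}\left(\frac{s+1}{eJ}\right)^{s+1}. \]
Summing over $\ell$ and $t$ finishes the proof.
\end{proof}

\section{An Optimal Circuit Construction}\label{sec:construction}

This section proves the matching upper bound.

\begin{theorem}\label{th:upper}
For every $\beta>\beta^*$ and all sufficiently large $n$, $C(n)\le s_\beta(n)$.
\end{theorem}

Fix $f:\bits^n\to\bits$. The main part of our circuit evaluates many formulas on auxiliary variables. The input to $f$ selects an assignment to those variables, a group of formulas, and one bit of a hash of their values. We call a number of gates \emph{negligible} if it is $o(2^n/n^2)$.

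\subsection{Shapes}

Let $\calG$ be the set of binary gates in the basis that depend on both arguments and map $(0,0)$ to 0. Over $D_2$ these are $\wedge$ and $\vee$. The basis $U_2$ adds $x\wedge\neg y$ and $\neg x\wedge y$, and $B_2$ also adds $\oplus$.

\begin{definition}[Shape]
For $k\ge2$, a \emph{$k$-shape} is a function $\phi(y_1,\dots,y_k)$ computed by a formula over $\calG$ that reads each variable exactly once. A family $\calF$ of subsets of $\{1,\dots,k\}$ is \emph{admissible} for $\phi$ if a single such formula has, for every $A\in\calF$, a gate whose set of leaves is $A$. We write $\phi_A$ for the function computed at that gate. Let
\[ Z_k(u)=\frac1{k!}\sum_{\phi}\ \sum_{\calF\text{ admissible for }\phi}(u-1)^{|\calF|}. \]
\end{definition}

The function $\phi_A$ does not depend on the formula. Up to complementation it is the only nonconstant restriction of $\phi$ to the variables in $A$, and it vanishes at 0.

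\begin{lemma}\label{le:shapes}
For $u\ge1$ we have $Z_k(u)\ge\frac12$. For $u>1$ we have $\limsup_{k\to\infty}Z_k(u)^{-1/k}\le\rho(u)$.
\end{lemma}
\begin{proof}
The first claim holds because $y_1\wedge(y_2\vee(y_3\wedge\cdots))$ has $k!/2$ distinct relabelings.

A \emph{marked tree} is a net that is a tree on the inputs $y_1,\dots,y_k$, with no NOT gates and a positive output edge, together with a set of marked gates. Every gate whose outgoing edge is mergeable must be marked. Let $\tilde Z_k$ be $1/k!$ times the sum of $(u-1)^{\text{number of marks}}$ over marked trees.

A marked tree gives a pair $(\phi,\calF)$. Here $\phi$ is its function, complemented if necessary so that it vanishes at 0, and $\calF$ consists of the leaf sets of the marked gates. To see that $\calF$ is admissible, split the gates into binary gates and complement those that do not vanish at 0. The pair determines the marked tree: contracting all mergeable edges gives a reduced tree, which is determined by $\phi$ by Theorem \ref{th:decomposition} and induction, and $\calF$ tells how to undo the contractions. Hence $Z_k(u)\ge\tilde Z_k$.

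Let $X=x+\sum_{k\ge2}\tilde Z_kx^k$. Let $T_\kappa$ be the exponential generating function of the trees whose root is unmarked and has kind $\kappa$, so $X=x+u\sum_\kappa T_\kappa$. An edge entering a gate of kind $\kappa$, together with the subtree below it, has generating function $Y_\kappa=c_\kappa X-T_\kappa$. A gate is a set of at least two such edges, so $T_\kappa=e^{Y_\kappa}-1-Y_\kappa$. At any $x>0$ where $X$ converges, these equations give $Y_\kappa=\ln(1+c_\kappa X)$ and
\[ x=X-u\Psi(X)\le\rho(u). \]
So the radius of convergence is at most $\rho(u)$.

Joining two trees with marked roots under a new AND gate shows that $\tilde Z_{k+l}\ge\frac12(1-1/u)^2\tilde Z_k\tilde Z_l$. By Fekete's lemma, $\tilde Z_k^{-1/k}$ converges. Its limit is the radius of convergence.
\end{proof}

\subsection{Libraries and Tests}

Set
\[ \nu=\lceil\log^2n\rceil,\qquad G=2^{\lfloor n/20\rfloor},\qquad r=G^2,\qquad N_0=\lfloor2^n/n^7\rfloor. \]
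The auxiliary variables are $z_1,\dots,z_{N_0}$.

\begin{definition}[Library]
An \emph{item} is a variable or a \emph{piece}. A piece is a shape $\phi$ whose arguments, called \emph{slots}, are filled with \emph{taps} of earlier items. The only tap of a variable is the variable itself. A piece has a tap named $A$ for each set $A$ such that $\{A\}$ is admissible, namely $\phi_A$ applied to the contents of the slots. The \emph{support} of an item or tap is the set of variables from which it is built.

A \emph{library} is a set of items that includes all the variables and has two properties.
\begin{enumerate}
\item[(L1)] Each tap vanishes at $z=0$ and depends on every variable in its support. Distinct taps have distinct supports.
\item[(L2)] Each support has size $O(\log^2n)$, and each variable is in the supports of $n^{O(1)}$ items.
\end{enumerate}
Two items are \emph{close} if the support of some library item meets both of their supports.
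\end{definition}

Items with intersecting supports are close. By (L2), each item is close to $n^{O(1)}$ items. We check in Section \ref{sec:schedule} that (L2) holds with fixed constants throughout the construction.

New pieces are arranged as follows. All of them have the same constant number $k$ of slots, filled from the library.
\begin{itemize}
\item A \emph{chain} is a formula $\psi_1\wedge(\psi_2\vee(\psi_3\wedge\cdots))$ on $\nu$ pieces.
\item A \emph{row} is the OR of $n$ chains.
\item A \emph{group} is a list of $r$ rows. It has $g=rn\nu k$ slots and needs fewer than $g$ gates.
\item A \emph{batch} is a list of $G$ groups.
\end{itemize}
Note that $G^2\le g\le2^{n/10}n^{O(1)}$.

By (L2), a chain involves at most $v=\lceil\log^5n\rceil$ variables. A \emph{test} is a pair $(p,S)$, where $p$ is one of the first $n^4$ primes and $S$ is a set of at most $2v^2$ residues modulo $p$. It stands for the assignment in which $z_j=1$ exactly when $j\bmod p\in S$. Since $p\le n^5$, the number of tests is $M=2^{O(\log^{11}n)}$. We number them $1,\dots,M$.

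\begin{lemma}\label{le:tests}
Let $F$ and $F'$ be rows, in each of which the slots have pairwise disjoint supports. If $F$ and $F'$ are different functions of $z$, then they differ on a test.
\end{lemma}
\begin{proof}
Say $F(z)=1$ and $F'(z)=0$, and take a chain $\chi$ of $F$ with $\chi(z)=1$. Keep the values of the variables of $\chi$ and of the at most $v$ chains of $F'$ that share a variable with $\chi$. Set all other variables to 0. The chains we kept are unchanged and the other chains of $F'$ are 0. So $F$ and $F'$ still differ, and at most $2v^2$ variables are 1.

The two rows involve at most $2nv$ variables. The differences between their indices have fewer than $2n^3v^2<n^4$ prime factors in all. Hence the indices are distinct modulo one of our primes $p$. Let $S$ contain the residues of the variables that are 1.
\end{proof}

\subsection{Storing a Truth Table}

Let $\calH$ be the family of affine maps $\bits^n\times\bits^r\to\bits^r$ over the two-element field whose linear part is a Toeplitz matrix. It is pairwise independent, and each member has a key of $O(r)$ bits. We write group numbers $\gamma\le G$ as $n$-bit strings.

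For a given batch, let $\omega^\gamma_i\in\bits^r$ list the values of the rows of group $\gamma$ on test $i$. The batch \emph{stores} a concatenation of strings $\tau_{\gamma,i}$ if there are $h_1,\dots,h_M\in\calH$ such that
\begin{equation}\label{eq:stores}
h_i(\gamma,\omega^\gamma_i)\text{ begins with }\tau_{\gamma,i}\qquad\text{for all $\gamma\le G$ and $i\le M$.}
\end{equation}
Successive batches will store successive segments of the truth table of $f$, padded with zeros. We measure these segments in nats, so one bit counts as $\ln2$.

\begin{lemma}[Hashing Lemma]\label{le:hash}
Let $\Omega\subseteq(\bits^r)^M$ be nonempty, and let $\calK\subseteq\Omega^2$ have density at most $2^{-\sqrt G}$. There are integers $b_1,\dots,b_M\in[0,r]$ with $\sum_ib_i\ge\log|\Omega|-2Mn$ and the following property. For any strings $\tau_{\gamma,i}\in\bits^{b_i}$, there are $h_1,\dots,h_M\in\calH$ and $\omega^1,\dots,\omega^G\in\Omega$ that satisfy \eqref{eq:stores}, with $(\omega^\gamma,\omega^{\gamma'})\notin\calK$ whenever $\gamma\ne\gamma'$.
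\end{lemma}
\begin{proof}
View $\Omega$ as the leaves of its prefix tree, which has depth $M$. For $i=M,\dots,1$ in turn, classify the nodes at depth $i-1$ by $\lfloor\log(\text{number of children})\rfloor$. Keep only the class with the most leaves below it, and call its value $a_i$. At least $|\Omega|/(r+1)^M$ leaves survive, and each surviving node at depth $i-1$ has between $2^{a_i}$ and $2^{a_i+1}$ children. Thus $\sum_ia_i\ge\log|\Omega|-Mn$. Put $b_i=\max\{0,a_i-n\}$.

Choose the $h_i$ independently at random. For each $\gamma$, walk down the surviving tree, at step $i$ taking the first child whose hash begins with $\tau_{\gamma,i}$. The current node depends only on $h_1,\dots,h_{i-1}$. By Chebyshev's inequality, the step fails with probability at most $2^{-n}$. So some walk fails with probability at most $GM2^{-n}=o(1)$.

Fix $\gamma\ne\gamma'$ and a pair in $\calK$. By pairwise independence, the probability that its first member meets the conditions for $\gamma$ and its second meets those for $\gamma'$ is $2^{-2\sum b_i}$. The probability that this happens for any $\gamma$, $\gamma'$, and pair is at most $G^22^{4Mn-\sqrt G}=o(1)$.
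\end{proof}

\begin{lemma}[Round Lemma]\label{le:round}
Fix $k\ge2$, a distribution $\pi$ on $k$-shapes, and a distribution $q$ on a finite set of \emph{requests} $(\sigma,A)$, none depending on $n$. Let $q_\sigma=\sum_Aq_{\sigma,A}$. Let $\ell$ be a multiple of $Gg$ with $2^n/n^8\le\ell\le2^n$. Suppose the library contains disjoint \emph{pools}, where pool $\sigma$ has $N_\sigma$ items, each item of pool $\sigma$ has a tap named $A$ for every request $(\sigma,A)$, and
\[ R_\sigma=N_\sigma-q_\sigma\ell=\Omega(\ell). \]
Then we can build batches with $\ell$ slots in all that store at least the next
\begin{equation}\label{eq:round}
\ell\left(\sum_{\sigma,A}q_{\sigma,A}\ln\frac{R_\sigma}{q_{\sigma,A}}+\frac{H(\pi)-\ln k!}{k}-o(1)\right)
\end{equation}
nats of the truth table. All but $O(\ell/\sqrt G)$ of the slots can be designated \emph{clean}, so that the following hold.
\begin{enumerate}
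\item No item supplies two clean slots of this round.
\item The number of clean slots filled by tap $A$ of an item in pool $\sigma$ is $q_{\sigma,A}\ell+o(\ell)$.
\item The new pieces whose slots are all clean can be added to the library without violating (L1). The number of them with shape $\phi$ is $\pi(\phi)\ell/k+o(\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build one batch at a time. After each batch we update the library and remove from the pools the items used by clean slots. By part 1, the bounds in (L2) change by at most constant factors during the round. Round the numbers $q_{\sigma,A}g$ and $\pi(\phi)g/k$ to integers with sums $g$ and $g/k$. Every group will use these frequencies, so pool $\sigma$ always retains at least $(1-o(1))R_\sigma$ items.

\emph{Descriptions.} A \emph{description} of a group assigns shapes to its pieces and requests to its slots, with the prescribed frequencies. It also assigns distinct items from the appropriate pools to the slots. The number of descriptions is at least
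\[ \exp\left(g\left(H(q)+\sum_\sigma q_\sigma\ln R_\sigma+\frac{H(\pi)}{k}-o(1)\right)\right). \]

\emph{Options.} Regard the taps as independent formal variables. An \emph{option} is an $r$-tuple of Boolean functions of these variables computed by the rows of some description. We bound the number of descriptions of one option using Theorem \ref{th:decomposition}.

The chains of a row form its finest $\vee$-decomposition, so they are determined up to order. In a chain $\psi_1\wedge\chi$ with at least three pieces, $\chi$ is the only factor of the finest $\wedge$-decomposition that has more than $k$ variables. So $\psi_1$ and $\chi$ are determined. We continue in this way, alternating $\wedge$ and $\vee$, until two pieces remain. Their variables can be divided in at most $4^k$ ways. Finally, the function of a piece has at most $k!$ descriptions as a shape with an ordered list of taps.

An option therefore has at most $(n!\,4^{kn}\,k!^{n\nu})^r$ descriptions. The natural logarithm of this number is $(g/k)\ln k!+o(g)$, because $\nu\ge\log^2n$. Hence the natural logarithm of the number of options is at least $g$ times the expression in parentheses in \eqref{eq:round}.

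The set of options is invariant under permutations of each pool. So a uniformly random option uses a uniformly random subset of each pool, of the prescribed size and independently across pools. It uses any $j$ given items with probability at most $\theta^j$, where $\theta=g\,n^{O(1)}/2^n$. There are at most $2^nn^{O(1)}$ close pairs, and $2^nn^{O(1)}\theta^2=o(1)$. Thus the set $\Omega$ of options that use no two close items contains at least half of all options.

\emph{Tests distinguish the options in $\Omega$.} Suppose that corresponding rows of two options in $\Omega$ compute the same function of $z$. By (L1), the supports of the taps in either row partition the set of variables on which this function depends. A tap from one row cannot meet the supports of two taps from the other, since their items would then be close. So the two partitions refine each other and are equal. By (L1), the rows use the same taps. These taps are nonconstant and have disjoint supports, so the rows are also equal as functions of the formal variables. By Lemma \ref{le:tests}, we may now identify $\Omega$ with a subset of $(\bits^r)^M$.

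\emph{Choosing the batch.} Let $\calK$ contain the pairs $(\omega,\omega')$ such that at least $\sqrt G$ items of $\omega$ are close to items of $\omega'$. For fixed $\omega'$ there are $g\,n^{O(1)}$ items close to its items. The density of $\calK$ is therefore at most
\[ 2\left(g\,n^{O(1)}\theta\right)^{\lceil\sqrt G\rceil}\le2^{-\sqrt G}. \]
Apply Lemma \ref{le:hash}, cutting the next $G\sum_ib_i$ bits of the truth table into the strings $\tau_{\gamma,i}$, and take one description of each chosen option. Since $Mn=o(g)$, summing over the batches gives \eqref{eq:round}.

Call a slot clean if its item is not close to any item used by another group of the batch. Each group has at most $G\sqrt G\le g/\sqrt G$ slots that are not clean. Parts 1 and 2 follow, as do the counts in part 3.

It remains to check (L1). The clean slots of a batch have disjoint supports. So the taps of the added pieces vanish at 0, depend on all of their supports, and have distinct supports. Each of these supports meets two items that were not close before this batch. It is therefore not contained in the support of any older library item.
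\end{proof}

\subsection{Assembling the Circuit}

\begin{lemma}\label{le:assemble}
Suppose that a sequence of rounds with bounded $k$ and $s=O(2^n/n)$ slots in all stores the whole truth table of $f$. Suppose also that for each library piece, the names of its taps that fill clean slots form an admissible family. Then $C(f)\le s+o(2^n/n^2)$.
\end{lemma}
\begin{proof}
Implement each piece by a formula that has a gate for each of its taps that fills a clean slot. For a slot that is not clean, recompute the required tap from the wires entering the source piece, using fewer than $k$ extra gates. Given $z$, this computes every row with $s+O(s/\sqrt G)$ gates.

The strings $\tau_{\gamma,i}$ of all batches divide the truth table into at most $sM/g$ intervals. On input $x$, the circuit does the following.
\begin{enumerate}
\item It computes an indicator for each interval. From these it computes indicators for the current batch, group, and test, the number $\gamma$ in binary, and the offset of $x$ in its interval. For each of the at most $n^9$ pairs $(p,a)$, it also computes whether the current test $(p',S)$ has $p'=p$ and $a\in S$. All of this takes $n^{O(1)}$ gates per interval.
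\item It computes each $z_j$ as the OR of the signals for the pairs $(p,j\bmod p)$. This takes at most $n^4N_0\le2^n/n^3$ gates.
\item It evaluates all rows and selects the $r$ rows of the current group. The selection takes two gates per row, which is $O(s/(n\nu))$ gates.
\item It looks up the key of the current $h_i$. There is one key for each batch and test, so this takes $O(r\cdot sM/(Gg))=O(sM/G)$ gates.
\item It computes $h_i(\gamma,\omega^\gamma_i)$ and outputs the bit at the offset. This takes $O(r^2)=O(2^{n/5})$ gates.
\end{enumerate}
By \eqref{eq:stores}, the output is $f(x)$. Every cost other than the $s$ gates of the rows is negligible.
\end{proof}

\subsection{Scheduling the Rounds}\label{sec:schedule}

We first grow the library cheaply to a size $L=\Theta(2^n/n)$ that is a small fraction of the final circuit. The rest is built by a constant number of rounds with large pieces. We round each value of $\ell$ down to a multiple of $Gg$, which changes the totals below by negligible amounts.

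\begin{construction}[Initial Rounds]\label{con:initial}
Let $i^*=\lceil2\log\log n\rceil$ and $L_i=2^{i-i^*}L$. Generation 0 consists of the variables. For $1\le i\le i^*$, generation $i$ consists of the library pieces produced by rounds with $k=2$, the single shape $y_1\wedge y_2$, and the whole of generation $i-1$ as the only pool. For $i=1$, use $n^{O(1)}$ rounds with $\ell=N_0/4$, until there are $2L_1+O(N_0)$ slots. For $i\ge2$, use 16 rounds with $\ell=L_{i-1}/4$. The pieces of generation $i^*$ are called \emph{seeds}.
\end{construction}

By Lemma \ref{le:round}, generation $i\ge1$ has $(1+o(1))L_i$ items, so each round has the room it needs. Up to a negligible error, the number of slots is
\[ s_0=\sum_i2L_i=4(1-2^{-i^*})L. \]
By \eqref{eq:round}, each slot stores $\ln(\text{pool size})-O(1)$ nats. We have $\sum_iL_i\ln(L/L_i)=O(L)$ and $L_1\ln(L/N_0)=O(L/\log n)$. So the initial rounds store at least
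\begin{equation}\label{eq:initial}
s_0\ln L-O(L)
\end{equation}
nats, where the implied constant is absolute.

Supports in generation $i$ have size $2^i=O(\log^2n)$. Each round of generation 1 puts a variable in at most one new item. Every later round at most doubles the number of items containing a given variable, and there will be $O(\log\log n)$ later rounds. Only a constant number of rounds follow Construction \ref{con:initial}, and each multiplies the largest support size by at most a constant. Hence (L2) holds throughout.

\begin{construction}[Main Rounds]\label{con:main}
Fix constants $\Lambda$, $k$, and $K$, with $\epsilon=\Lambda/K\le1$. There are $K$ main rounds.

For $1\le a\le K$, a \emph{plan} for a piece born in round $a$ is a tuple $(\phi;A_{a+1},\dots,A_K)$. Here $\phi$ is a $k$-shape, each $A_b$ is a possibly empty subset of $\{1,\dots,k\}$, and the nonempty $A_b$ form an admissible family for $\phi$. The entry $A_b$ names the tap to be used in round $b$, if any. Seeds are regarded as born in round 0. Their plans are defined in the same way, with the fixed shape $y_1\wedge y_2$.

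The weight of a plan is $\epsilon$ raised to the number of its nonempty entries. Let $\Pi_a$ be a random plan for round $a$, chosen with probability proportional to weight. For $a\ge1$, write the total weight as $k!\,W_{K-a}$. By symmetry, the probability $p_a$ that the entry $A_b$ of $\Pi_a$ is nonempty is the same for every $b>a$. Define
\[ m_0=L,\qquad\ell_b=\sum_{a<b}m_ap_a,\qquad m_b=\ell_b/k\qquad(1\le b\le K). \]
These are all constant multiples of $L$.

The \emph{state} of a piece before round $b$ consists of its birth round $a$, its shape, and the names of the taps it supplied to clean slots in rounds $a+1,\dots,b-1$, with $\emptyset$ for a round in which it supplied none. For each state $\sigma$ that is a prefix of a plan, let
\[ \bar N_\sigma=m_a\Pr[\Pi_a\text{ begins with }\sigma],\qquad p(A\mid\sigma)=\Pr[A_b=A\mid\Pi_a\text{ begins with }\sigma]. \]
In round $b$, apply Lemma \ref{le:round} with $\ell=\ell_b$, one pool for each state, $\pi$ equal to the distribution of the shape of $\Pi_b$, and
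\[ q_{\sigma,A}=\bar N_\sigma\,p(A\mid\sigma)/\ell_b\qquad(A\ne\emptyset). \]
\end{construction}

The numbers $q_{\sigma,A}$ sum to 1 by the definition of $\ell_b$. Erasing a nonempty entry of a plan gives another plan and divides the weight by $\epsilon$. Therefore
\begin{equation}\label{eq:empty}
p(A\mid\sigma)\le\epsilon\,p(\emptyset\mid\sigma)\quad(A\neq\emptyset),\qquad\text{and so}\qquad\frac1{p(\emptyset\mid\sigma)}\le1+2^k\epsilon.
\end{equation}
By induction on $b$, using the three parts of Lemma \ref{le:round}, every state that occurs is a prefix of a plan, and pool $\sigma$ has $\bar N_\sigma+o(L)$ items. Thus $R_\sigma=(1+o(1))\bar N_\sigma p(\emptyset\mid\sigma)=\Omega(L)$, as Lemma \ref{le:round} requires. The admissibility condition of Lemma \ref{le:assemble} also holds.

\begin{lemma}\label{le:capacity}
For all $\Lambda,\eta>0$, there are $k$ and $K$ such that the main rounds have $s_1=\sum_b\ell_b\ge\Lambda L/2$ slots and store at least
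\[ s_1\ln\frac{s_1}{e(I+\eta)}-\eta s_1-o(L) \]
nats.
\end{lemma}
\begin{proof}
Since $p_0=\epsilon/(1+\epsilon)$, we have $s_1\ge KLp_0\ge\Lambda L/2$.

In round $b$, the contribution of the sum in \eqref{eq:round} is, up to $o(L)$,
\[ \sum_\sigma\bar N_\sigma\sum_{A\ne\emptyset}p(A\mid\sigma)\ln\frac{\ell_b\,p(\emptyset\mid\sigma)}{p(A\mid\sigma)}
=\ell_b\ln\ell_b+\sum_\sigma\bar N_\sigma\Bigl(H\bigl(p(\cdot\mid\sigma)\bigr)+\ln p(\emptyset\mid\sigma)\Bigr). \]
We have $\sum_\sigma\bar N_\sigma(1-p(\emptyset\mid\sigma))=\ell_b$. The inequality $-\ln p\le(1-p)/p$ and \eqref{eq:empty} then give
\[ \sum_\sigma\bar N_\sigma\ln p(\emptyset\mid\sigma)\ge-(1+2^k\epsilon)\ell_b. \]
Now sum \eqref{eq:round} over the rounds. By the chain rule, the entropy of the shape of a piece and the conditional entropies of its entries add up to the entropy of its plan. So the main rounds store at least
\[ \sum_b\ell_b\ln\frac{\ell_b}{e}+m_0H(\Pi_0)+\sum_{a\ge1}m_a\bigl(H(\Pi_a)-\ln k!\bigr)-2^k\epsilon s_1-o(L) \]
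nats. From the definition of the weights,
\[ H(\Pi_0)\ge Kp_0\ln\frac1\epsilon,\qquad H(\Pi_a)=\ln(k!\,W_{K-a})+(K-a)p_a\ln\frac1\epsilon\quad(a\ge1). \]
Also $\sum_{a\ge0}m_a(K-a)p_a=s_1$. Apart from the error $2^k\epsilon s_1+o(L)$, the amount stored is therefore at least
\[ \sum_{b=1}^K\ell_b\ln\frac{\ell_b}{e\,\epsilon\,W_{K-b}^{-1/k}}\ \ge\ s_1\ln\frac{s_1}{eI'},\qquad\text{where }I'=\epsilon\sum_{j=0}^{K-1}W_j^{-1/k}. \]
The inequality is the log-sum inequality.

It remains to make $I'\le I+\eta$ and $2^k\epsilon\le\eta$. By Lemma \ref{le:shapes} and Fatou's lemma for bounded functions, we can fix $k$ so that
\[ \int_0^\Lambda Z_k(e^t)^{-1/k}\,dt<I+\eta. \]
By inclusion and exclusion, the sequences of $j$ entries whose nonempty entries form a given family $\calF$ have total weight
\[ \sum_{i=0}^{|\calF|}(-1)^{|\calF|-i}\binom{|\calF|}{i}(1+i\epsilon)^j. \]
As $K\to\infty$, this differs from $(e^{j\epsilon}-1)^{|\calF|}$ by an amount that tends to 0 uniformly in $j\le K$. So $W_j-Z_k(e^{j\epsilon})\to0$ uniformly, and $I'$ tends to the integral above. Any sufficiently large $K$ will do.
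\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Fix $\beta'$ with $\beta^*<\beta'<\beta$, and let $s=s_{\beta'}(n)$. Take $\eta$ small and $\Lambda$ large, and take $k$ and $K$ from Lemma \ref{le:capacity}. Choose $L$ so that $s_0+s_1=s$. Then $L=\Theta(2^n/n)$, $s_0\le4L$, and $L\le2s/\Lambda$.

We have $s_0\ln L\ge s_0\ln s-4L\ln(s/L)$ and $s_1\ln s_1\ge s_1\ln s-s_0$. By \eqref{eq:initial} and Lemma \ref{le:capacity}, all the rounds together store at least
\[ s\ln\frac{s}{eI}-O\left(\eta+\frac{\ln\Lambda}{\Lambda}\right)s-o(s) \]
nats, where the implied constant depends only on the basis. By \eqref{eq:arithmetic}, this is more than $2^n$ bits once $\eta$ and $1/\Lambda$ are small enough in terms of $\beta'-\beta^*$. Lemma \ref{le:assemble} gives $C(f)\le s+o(2^n/n^2)\le s_\beta(n)$. None of the estimates depends on $f$.
\end{proof}

\section{Applications}\label{sec:applications}

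We now combine the two bounds and prove the three parts of Theorem \ref{th:main}.

\subsection{Maximum Circuit Size}

\begin{definition}
Let $s^*(n)$ be the largest integer $s\le2^n$ with $\calN(n,s)\le2^{2^n-2n}$.
\end{definition}

By Theorem \ref{th:count}, there is an $n_0$ such that $s^*(n)$ exists and is at least 2 for $n\ge n_0$. We put $s^*(n)=0$ for smaller $n$. By Lemma \ref{le:compute}, $s^*(n)$ is computable in time $2^{O(n)}$.

\begin{theorem}\label{th:shannon}
Both $s^*(n)$ and $C(n)$ are equal to $\sharpbound$.
\end{theorem}
\begin{proof}
Let $\beta<\beta^*<\beta'$. By Theorem \ref{th:count} and \eqref{eq:arithmetic}, $s^*(n)\ge\lfloor s_\beta(n)\rfloor$ for large $n$. By Lemma \ref{le:cover}, at most $2^{2^n-2n}$ functions have complexity at most $s^*(n)$, so $s^*(n)<C(n)$. By Theorem \ref{th:upper}, $C(n)\le s_{\beta'}(n)$ for large $n$.
\end{proof}

\subsection{Counting Measure}

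The martingale is an instance of the conditional expectation construction of \cite{HSS25}, applied to the weight of a truth table.

\begin{theorem}\label{th:measure}
An exact $\SharpP$-martingale succeeds on every language in $\SIZEio(s^*)$.
\end{theorem}
\begin{proof}
For $n\ge n_0$, let $s=s^*(n)$ and $Q=(2s)!$. For a string $y$ of length at most $2^n$, let $V_n(y)$ be $Q$ times the total weight of the scripts of cost at most $s$ whose truth table begins with $y$. This is the number of accepting paths of a machine that runs in time $2^{O(n)}$. The machine guesses a script, checks its cost and truth table, and then branches into $Q/\prod d!$ accepting paths.

The value $V_n(\lambda)=Q\,\calN(n,s)$ at the empty string is computable in time $2^{O(n)}$. Let $E_n$ be the least power of 2 that is at least $V_n(\lambda)$, and define
\[ d_n(y)=\frac{2^{|y|}V_n(y)+\bigl(E_n-V_n(\lambda)\bigr)}{E_n}. \]
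Then $d_n(\lambda)=1$ and $2d_n(y)=d_n(y0)+d_n(y1)$ for $|y|<2^n$. If $y$ is the truth table of a function of complexity at most $s$, then $V_n(y)\ge Q$ by Lemma \ref{le:cover}. In that case
\[ d_n(y)\ge\frac{2^{2^n}}{2\,\calN(n,s)}\ge2^{2n-1}. \]

For a prefix $w$ of a characteristic sequence, let $w^{(n)}$ be the possibly empty part of $w$ that concerns strings of length $n$. Define the martingale
\[ d(w)=\sum_{n\ge n_0}2^{-n}d_n(w^{(n)}). \]
Only the terms with $2^n\le|w|$ have $w^{(n)}\ne\lambda$, and the other terms sum to a power of 2. Over a common denominator, $d$ is thus a $\SharpP$ function divided by a polynomial-time computable power of 2. Whenever $C(A_{=n})\le s^*(n)$, the value of $d$ after the strings of length $n$ is at least $2^{n-1}$. So $d$ succeeds on $\SIZEio(s^*)$.
\end{proof}

With Theorems \ref{th:transfer} and \ref{th:shannon}, this determines the circuit complexity of a typical language.

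\begin{corollary}
The equation
\[ C(A_{=n})=\sharpbound \]
holds for every $\SharpP$-random language $A$. The class of languages for which it fails has $\SpanP$-measure 0, $\GapP$-measure 0, and measure 0 in $\DEthree$. Under the hypothesis of Theorem \ref{th:transfer}, that class has measure 0 in $\E^{\NP}$.
\end{corollary}

\subsection{Symmetric Exponential Time}

Theorem \ref{th:Li} needs an efficient decoder, and our bound is on total weight, not on the number of scripts. We bridge the difference by bits-back coding \cite{HvC93}: the freedom to reorder the edges of one net carries part of the description of the next.

\begin{theorem}\label{th:S2E}
$\SEtwo\not\subseteq\SIZEio(s^*)$.
\end{theorem}
\begin{proof}
Let $s=s^*(n)$, $Q=(2s)!$, and $R=2^{2^n-2n}$. Write $[m]=\{0,\dots,m-1\}$, and call $f$ \emph{easy} if $C(f)\le s$. List the scripts of cost at most $s$ lexicographically, and give a script of weight $1/U$ the next $Q/U$ consecutive integers. All these integers lie in $[QR]$, which we identify with $[Q]\times[R]$.

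Define a map $\Phi$ on $[Q]\times[R]$ as follows. Given an integer, use Lemma \ref{le:compute} to find, bit by bit, the script that owns it and its offset $j<Q/U$. Let $f$ be the function of the script. Sort the gates by truth table. For each gate, record the permutation that sorts its incoming edges by the truth table of the child and the sign. Break ties in any fixed way. Read this list of permutations as a number $o<U$, and output $(f,\,oQ/U+j)$. If no script owns the integer, output a default value.

The map $\Phi$ is computable in time $2^{O(n)}$. For the net in Lemma \ref{le:cover} there are no ties, and its $U$ scripts give all $U$ values of $o$. So the range of $\Phi$ contains $(f,Y)$ for every easy $f$ and every $Y\in[Q]$.

Let $t=\lceil\log Q\rceil$. Given $(Y_0,r_1,\dots,r_t)\in[Q]\times[R]^t$, compute $(f_i,Y_i)=\Phi(Y_{i-1},r_i)$ for $i=1,\dots,t$, and output $(f_1,\dots,f_t)$. Working backward from $Y_t=0$ shows that every tuple of easy functions is an output. The input has at most $t+t(2^n-2n)<t2^n$ bits. So we can construct in time $2^{O(n)}$ a circuit from $t2^n-1$ bits to $t2^n$ bits whose range contains all such tuples.

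Theorem \ref{th:Li} gives a canonical tuple outside this range. One of its components is not easy, and $t$ queries to $\NP$ find the first such component. Let it be $A_{=n}$. Then $A\notin\SIZEio(s^*)$, and $A$ is decidable in time $2^{O(n)}$ with an $\SPtwo$ oracle. Since $\SPtwo$ is closed under polynomial-time Turing reductions, padding gives $A\in\SEtwo$.
\end{proof}

Theorems \ref{th:shannon}, \ref{th:measure}, and \ref{th:S2E} together prove Theorem \ref{th:main}.

\section{Conclusion}\label{sec:conclusion}

Over the three standard binary bases, a $\SharpP$-martingale succeeds against circuits that fall short of the maximum size by only $o(2^n/n^2)$ gates. At this precision, the counting bound is tight once commutativity, associativity, and the placement of negations are accounted for.

Our proofs do not decide what happens at $\beta=\beta^*$ itself.
\begin{question}
What is the order of the $o(1)$ term in Theorem \ref{th:shannon}?
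\end{question}

The constant $I$ is an integral of growth rates of read-once formulas with marked gates. This description makes sense for other bases too.
\begin{question}
Does a threshold constant exist for every finite complete basis?
\end{question}

Theorem \ref{th:S2E} places one language of nearly maximum complexity in the second level of the exponential-time hierarchy. It does not show that such languages are typical there in the sense of measure. The corresponding question is open even for polynomial-size circuits \cite{LM01,Hitchcock26}.
\begin{question}
Does $\SIZEio(s^*)$ have measure 0 in $\SEtwo$?
\end{question}

\end{document}
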